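\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Edge-Weighted Online Bipartite Matching\\ with Two or Three Choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In edge-weighted online bipartite matching with free disposal, also
known as Display Ads, each offline vertex keeps the heaviest edge
assigned to it. The optimal competitive ratio is known to lie between
$0.6$ and $1-1/e$. It is also unknown when every online vertex has at
most $d$ neighbors, already for $d=2$. In that setting randomized
greedy achieves $d/(2d-1)$, which is $2/3$ for two choices and $3/5$
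for three.

We give a $17/25=0.68$-competitive algorithm for two choices and an
$11/18>0.611$-competitive algorithm for three choices. The weights,
the arrival order and the offline degrees are arbitrary. The
algorithms run a race with antithetic clocks, which are switched off
for neighbors that have only a weak claim on the arriving vertex. The
analysis keeps one account per weight level and can be checked by hand.

These results are partial. They do not improve the ratio for unbounded
degree, and they do not determine the optimal ratio for $d=2$ or $d=3$.
\end{abstract}

\section{Introduction}

An advertising platform receives impressions one at a time and must
give each of them to an eligible advertiser immediately. The value of
an impression depends on the advertiser, and an advertiser pays only
for the best impression it has received. This is the free disposal
model of Feldman et al.~\cite{FKMMP}. Whether it admits the ratio
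$1-1/e$ of unweighted matching is a central open question in online
matching.

Progress on the question has come from negative correlation. Suppose
that an advertiser has an even chance at each of two impressions.
Independent decisions leave it with nothing a quarter of the time, and
one would like to favor it in the second round when it has lost the
first. Weights make this difficult. A light impression that arrives
between two heavy ones can use up the correlation that was meant for
the second heavy one.

This difficulty is present even when each impression has only two
eligible advertisers. Without weights, the optimal ratio in that case
is $0.7177\ldots$~\cite{BCH}. With arbitrary weights on arbitrary
graphs, we know of no earlier guarantee above the $2/3$ of randomized
greedy, which uses only the submodularity of the valuations. For three
eligible advertisers, both randomized greedy and the best general
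algorithm give $0.6$. In this paper we improve both bounds.

\subsection{Our results and techniques}

We prove the following for arbitrary nonnegative weights and
adversarial arrival order.
\begin{itemize}
\item There is a $17/25$-competitive algorithm when every online vertex
has degree at most two.
\item There is an $11/18$-competitive algorithm when every online
vertex has degree at most three.
\end{itemize}
The gains are modest, and the question for unbounded degree remains
open. Both results come from one algorithm with two settings of its
parameters. Its selection step is a race of correlated clocks in the
sense of Huang, Patton, Yang and Zhao~\cite{HPYZ}, and we correlate
the clocks by classical antithetic sampling. We add two ingredients.

\paragraph{Shares and masses}
Each neighbor of an arriving vertex receives a \emph{share} $p$, which
is the fraction of the new dual variable that it must pay for. It also
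receives a \emph{mass} $x(p)$, which is its probability of winning. We
choose the masses to be more even than the shares. A neighbor with a
small share then has enough mass to pay without any help from
correlation, so we give it an independent clock. Correlation is used
only when both the share and the mass are bounded away from zero.

\paragraph{Paying for broken runs}
Each offline vertex pairs up its remaining rounds according to one
random parity bit. Two consecutive rounds are then partners with
probability $1/2$. The drawback is that an unlucky parity can hurt many
runs of heavy edges at once, so the usual product bound over
runs~\cite{FHTZ} does not follow. We average over the parity for the
current run only. When a light edge ends that run, we give back the
part of the guarantee that depended on the parity. The share of the
light edge is large enough to pay for this.

\subsection{Previous works}

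Karp, Vazirani and Vazirani~\cite{KVV} proved the optimal ratio $1-1/e$
for unweighted matching, and Aggarwal et al.~\cite{AGKM} extended it to
vertex weights. For edge weights with free disposal, Fahrbach et
al.~\cite{FHTZ} introduced online correlated selection and obtained
$0.5086$. The ratio was raised to $0.519$ by Gao et al.~\cite{Gao}, to
$0.5368$ by Blanc and Charikar~\cite{BC}, and to $0.556$ by Huang et
al.~\cite{HPYZ} and by Farhadi and Hajiaghayi~\cite{FH}. A later
version of~\cite{FH} reaches $0.6$.

Dobzinski and Schapira~\cite{DS} gave a randomized greedy algorithm
with ratio $n/(2n-1)$ for $n$ submodular bidders. Its analysis treats
one item at a time, so we regard $d/(2d-1)$ as the known baseline for
online degree $d$. Bhangale, Chakraborty and Harsha~\cite{BCH} solved
the unweighted case of degree two. Their upper bound $0.7177\ldots$
applies to our problem as well.

Our primal-dual analysis follows a known outline. Dual variables
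indexed by weight levels come from~\cite{DHKMY,FHTZ}. Linking
consecutive rounds of a vertex, and charging a light edge for the
correlation that it destroys, are ideas of~\cite{FHTZ}. Defining the
dual through the gain still available at a level is as
in~\cite{FH,HPYZ}.

\paragraph{Organization}
Section~\ref{sec:pre} defines the problem and fixes the constants.
Section~\ref{sec:race} describes the race and bounds the probability of
losing it repeatedly. Section~\ref{sec:main} gives the matching
algorithm and its analysis. Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:pre}

We write $z^+=\max\{z,0\}$ and
$B(s,s')=\int_0^1u^{s-1}(1-u)^{s'-1}\,du$.

\subsection{Problem statement}

Let $(L,R,E)$ be a finite bipartite graph with weights $w_{ij}\ge0$.
The side $L$ is known in advance. The vertices $j\in R$ arrive one per
round and reveal their neighborhoods $N(j)$ and their weights. We
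assume $|N(j)|\le d$, where $d\in\{2,3\}$ is known. The algorithm
irrevocably assigns $j$ to a neighbor or discards it.

Let $m_i$ be the largest weight assigned to $i\in L$, or $0$ if there
is none. The algorithm earns $\ALG=\sum_i m_i$, and $\OPT$ is the
maximum weight of a matching. The algorithm is $\Gamma$-competitive if
$\E[\ALG]\ge\Gamma\cdot\OPT$ on every input that is fixed
independently of its random choices.

\subsection{Weight levels and duality}

Fix $i\in L$ and a \emph{level} $v>0$. A round $j$ with $i\in N(j)$ is
\emph{high} if $w_{ij}\ge v$ and \emph{low} otherwise. Then
\begin{equation}\label{eq:levels}
\E[m_i]=\int_0^\infty
\bigl(1-\Pr[i\text{ wins no high round of level }v]\bigr)\,dv .
\end{equation}

\begin{lemma}[weak duality]\label{lem:dual}
If $\alpha,\beta\ge0$ and $\alpha_i+\beta_j\ge\Gamma w_{ij}$ for every
edge, then $\sum_i\alpha_i+\sum_j\beta_j\ge\Gamma\cdot\OPT$.
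\end{lemma}
\begin{proof}
Sum the inequalities over the edges of an optimal matching.
\end{proof}

\subsection{Negative association}

A finite family of random variables is \emph{negatively associated} if
any two bounded nondecreasing functions of disjoint subfamilies have
nonpositive covariance. The pair $(U,1-U)$ is an example, by
Chebyshev's association inequality.

\begin{fact}[\cite{JP}]\label{fact:na}
A union of mutually independent, negatively associated families is
negatively associated. If $h_1,\dots,h_n$ are bounded, nonnegative,
nondecreasing functions of pairwise disjoint subfamilies of a
negatively associated family, then
$\E[\prod_r h_r]\le\prod_r\E[h_r]$.
\end{fact}

\subsection{Constants and two functions}\label{sec:const}

Let $q=1-1/d$. We use the following constants, of which $\Gamma$ is the
competitive ratio.
\[
\begin{array}{c|cccccc}
d&\Gamma&G&\gamma&p_0&p_1&\bar y\\ \hline
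2&17/25&18/25&1/8&0.24&0.245&0.71\\
3&11/18&5/8&1/28&0.15&0.155&0.83
\end{array}
\]
They satisfy $1-\Gamma=q(1-qG)$ and $1-G=(1-\gamma)(1-\Gamma)$. For a
share $p\in[0,1]$ put
\[
t=t(p)=\frac{G\,(1/d-p)}{1-qG}.
\]
Thus $t=\frac98(\frac12-p)$ for $d=2$ and
$t=\frac{15}{14}(\frac13-p)$ for $d=3$. Define the decreasing function
\begin{equation}\label{eq:y}
y(p)=\frac{1-\Gamma}{1-(1-p)G}=\frac{q}{1-t},
\qquad\text{so that}\qquad
(1-\gamma)\,y(p)=\frac{1-G}{1-(1-p)G}\le1 .
\end{equation}
The mass is the increasing function $x:[0,1]\to(0,1)$ given by
\[
x(p)=
\begin{cases}
\dfrac1{2(1+t)}&\text{if }d=2\text{ and }t\ge0,\\[2ex]
1-\dfrac1{2(1-t)}&\text{if }d=2\text{ and }t\le0,\\[2ex]
\dfrac{1-2t}3=\dfrac{2+15p}{21}&\text{if }d=3.
\end{cases}
\]
The ratio $\rho(p)=(1-x(p))/y(p)$ equals
\begin{equation}\label{eq:rho}
\rho=1-\frac{2(t^+)^2}{1+t^+}\quad(d=2),
\qquad\qquad
\rho=1-t^2\quad(d=3).
\end{equation}

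\begin{lemma}\label{lem:const}
The following hold for $d=2$ and $d=3$.
\begin{enumerate}
\item[(a)] If at most $d$ shares have sum at most $1$, then so do their
masses.
\item[(b)] We have $1-x(p)\le y(p)$ for all $p$, and
$1-x(p)\le(1-\gamma)y(p)$ for $p\le p_1$.
\item[(c)] We have $y(p)\le\bar y$ for $p\ge p_0$, and
$\bar yG\le(1-\gamma)G\le\Gamma\le G$.
\item[(d)] $\bar y\,(G-\Gamma)\le p_0\Gamma(1-\bar y)$.
\item[(e)] $\gamma\bar y^2\le p_0\bigl(\Gamma-(1-\gamma)\bar y^2G\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $d=2$, the function $x$ is increasing and $x(p)+x(1-p)=1$. For
$d=3$, the masses sum to at most $(3\cdot2+15)/21=1$.

(b) By~\eqref{eq:rho}, $\rho\le1$, and $\rho$ decreases in $t$ for
$t\ge0$. Let $p\le p_1$. For $d=2$ we have $t\ge0.286$, so
$1-\rho>0.127>1/8$. For $d=3$ we have $t\ge0.19$, so
$1-\rho\ge0.0361>1/28$.

(c) The value $y(p_0)$ is $200/283<0.71$ for $d=2$ and $112/135<0.83$
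for $d=3$. The other inequalities are read off the table.

(d) For $d=2$ the left side is $0.0284$ and the right side exceeds
$0.047$. For $d=3$ the left side is below $0.012$ and the right side
exceeds $0.015$.

(e) For $d=2$ the left side is below $0.064$ and the right side exceeds
$0.086$. For $d=3$ the left side is below $0.025$ and the right side
exceeds $0.029$.
\end{proof}

\section{A Race with Antithetic Clocks}\label{sec:race}

In round $j$ the selection procedure receives shares
$(p_{ij})_{i\in N(j)}$ of sum at most $1$. These must not depend on its
random choices. Write $x_{ij}=x(p_{ij})$ and $y_{ij}=y(p_{ij})$. Let
$\theta(p)$ be $0$ for $p\le p_0$, be $1$ for $p\ge p_1$, and be linear
in between.

\begin{algorithm}[h]
\caption{\textit{Race}}
For each $i\in L$, draw an independent uniform parity $b_i\in\{0,1\}$\;
\For{each round $j$}{
 \For{each $i\in N(j)$}{
  Toss an independent \emph{mode coin}: the round is \emph{paired} for
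  $i$ with probability $\theta(p_{ij})$, and \emph{solo} otherwise\;
  \eIf{this is the $n$-th paired round of $i$, with $n\ge2$ and
  $n\equiv b_i\pmod 2$}
  {$U_{ij}\leftarrow1-U_{ij'}$, where $j'$ is the previous paired round
  of $i$\;}
  {draw a fresh uniform $U_{ij}\in[0,1]$\;}
 }
 If $\sum_i x_{ij}<1$, add a dummy with the remaining mass and a fresh
 uniform clock\;
 The participant with the largest $U_{ij}^{1/x_{ij}}$ wins; a win by
 the dummy discards $j$\;
}
\end{algorithm}

When $U_{ij}=1-U_{ij'}$ is set by this rule, we call $j'$ and $j$
\emph{partners} for $i$. Note that a paired round has $p_{ij}>p_0$ and
a solo round has $p_{ij}<p_1$.

For $x,x'\in(0,1)$ define
\[
\lambda(x,x')
=\frac{\int_0^1\bigl(1-u^{1/x-1}\bigr)\bigl(1-(1-u)^{1/x'-1}\bigr)\,du}
{(1-x)(1-x')}
=\frac{1-x-x'+B(1/x,1/x')}{(1-x)(1-x')} .
\]
The next lemma is the comparison with fresh competitors
from~\cite{HPYZ}, which has a precursor in~\cite{BC}. We include the
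proof for our clocks.

\begin{lemma}\label{lem:fresh}
Fix $i$ and a set $J$ of its rounds. Conditional on all mode coins and
parities,
\[
\Pr[i\text{ wins no round of }J]
\le\prod_{j\in J}(1-x_{ij})
\prod_{\substack{\{j,j'\}\subseteq J\\ \text{partners for }i}}
\lambda(x_{ij},x_{ij'}) .
\]
\end{lemma}
\begin{proof}
Condition also on the clocks of $i$. The other clocks consist of
independent singletons and pairs $(U,1-U)$, so they are negatively
associated. The indicator that $i$ loses round $j$ is a nondecreasing
function of the other clocks of that round.

Within one round those clocks are independent and have total mass
$1-x_{ij}$. Their best score is therefore at most $s\in[0,1]$ with
probability $s^{1-x_{ij}}$, and $i$ loses with probability
$1-U_{ij}^{1/x_{ij}-1}$. By Fact~\ref{fact:na}, $i$ loses all of $J$
with probability at most $\prod_{j\in J}(1-U_{ij}^{1/x_{ij}-1})$. The
expectation of this product over the clocks of $i$ factors over
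partner pairs and the remaining rounds, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:mono}
The function $\lambda$ is symmetric and nonincreasing in each argument.
\end{lemma}
\begin{proof}
Symmetry follows from that of $B$. The function
$h_x(u)=(1-u^{1/x-1})/(1-x)$ is a probability density on $[0,1]$, and
$\lambda(x,x')$ is the mean under $h_x$ of the increasing function
$u\mapsto h_{x'}(1-u)$.

Let $z<x$. Put $s=u^{1/x-1}$ and $c=(1/z-1)/(1/x-1)>1$. The ratio
$h_z(u)/h_x(u)$ is a positive multiple of $(1-s^c)/(1-s)$. This is a
chord slope of the convex function $s^c$, so it increases with $s$ and
hence with $u$. Thus $h_z$ stochastically dominates $h_x$, and
$\lambda(z,x')\ge\lambda(x,x')$.
\end{proof}

We can now quantify the benefit of one pair of partners.

\begin{lemma}\label{lem:pair}
Let $p,p'\ge p_0$, $x=x(p)$ and $x'=x(p')$. Then
\[
(1-x)(1-x')\,\lambda(x,x')\le(1-2\gamma)\,y(p)\,y(p') .
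\]
\end{lemma}
\begin{proof}
Assume $p\le p'$. Then $\lambda(x,x')\le\lambda(x,x)$ by
Lemma~\ref{lem:mono}, and $1-x'\le y(p')$ by Lemma~\ref{lem:const}(b).
It suffices to show that $\rho(p)\lambda(x,x)\le1-2\gamma$.

For $s=2,3,4,5$ the values of $B(s,s)$ are $1/6$, $1/30$, $1/140$ and
$1/630$. Also $B(\frac52,\frac52)=3\pi/128<0.0737$. H\"older's
inequality gives
\[
B(\tfrac{12}5,\tfrac{12}5)\le
B(2,2)^{1/5}B(\tfrac52,\tfrac52)^{4/5}<0.087 .
\]
Since $p\ge p_0$, we have $t<0.3$ for $d=2$ and $t<1/5$ for $d=3$. The
following table therefore covers all cases. Its entries come from
Lemma~\ref{lem:mono} and~\eqref{eq:rho}.
\[
\begin{array}{c|c|c|c|c|c}
d&\text{range of }t&x\ge&\lambda(x,x)\le&\rho\le&\text{product}\le\\ \hline
2&t\le1/5&5/12&0.746&1&0.746\\
2&1/5\le t\le1/4&2/5&0.761&14/15&0.711\\
2&1/4\le t\le0.3&1/3&33/40&9/10&0.743\\ \hline
3&t\le1/8&1/4&284/315&1&0.902\\
3&1/8\le t\le1/5&1/5&0.94&63/64&0.926
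\end{array}
\]
The required bound $1-2\gamma$ is $0.75$ for $d=2$ and $13/14>0.928$
for $d=3$.
\end{proof}

\section{Edge-Weighted Matching with Two or Three Choices}\label{sec:main}

It remains to choose the shares. We derive them from accounts that
bound the probability that a level is still uncovered. We first show
that these bounds are valid, and then that each round pays for the
increase in the dual solution.

\subsection{The algorithm}

For each $i\in L$ and each level $v>0$ we keep an \emph{account}
$(f,k,a)$, initially $(1,0,0)$. The number $f$ will bound the
probability that $i$ has won no high round. The counter $k$ is the
number of high paired rounds since the last low paired round. The
number $a$ is the contribution of the level to the dual variable of
$i$. Put
\[
g=\begin{cases}\Gamma&\text{if }k=0,\\ G&\text{if }k\ge1,\end{cases}
\qquad\qquad H=fg .
\]
One may think of $H$ as the gain still available at this level. The
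rate is higher when $k\ge1$, because a loss in the last paired round
makes a win in the next one more likely.

A round in which $i$ has share $p$ changes $(f,k)$ to $(f',k')$ as
follows, where $y=y(p)$.
\[
\begin{array}{c|l|c|c}
\text{case}&\text{round}&f'&k'\\ \hline
1&\text{high, solo}&(1-\gamma)yf&k\\
2&\text{high, paired, }k=0&yf&1\\
3&\text{high, paired, }k\ge1&(1-\gamma)yf&k+1\\
4&\text{low, and either solo or }k=0&f&k\\
5&\text{low, paired, }k=1&f&0\\
6&\text{low, paired, }k\ge2&f/(1-\gamma)&0
\end{array}
\]
In every case we set $a'=a+(H-H')^+$, where $H'=f'g'$ and $g'$ is
defined from $k'$. Case~6 is where part of the guarantee is given back.

Given the shares, an account depends only on the weights and the mode
coins of $i$. Taking expectations over these coins, define
\[
P_i=\E\int_0^\infty(1-f)\,dv,
\qquad\qquad
\alpha_i=\E\int_0^\infty a\,dv .
\]
The integrands are piecewise constant in $v$ and vanish above the
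largest weight seen at $i$.

When $j$ arrives, let $\alpha_i[p]$ be the value that $\alpha_i$ would
have after the round if $i$ received share $p$. The \emph{deficit} of
$i\in N(j)$ is
\[
D_i(p)=\Gamma w_{ij}-\alpha_i[p].
\]
It is continuous in $p$, because $y$ and $\theta$ are.

\begin{algorithm}[h]
\caption{\textit{ShareAndRace}}
\For{each online vertex $j$}{
Choose $p_{ij}\ge0$ for $i\in N(j)$ with $\sum_ip_{ij}\le1$ and
\[
\sum_{i\in N(j)}p_{ij}D_i(p_{ij})
=\max\Bigl\{0,\ \max_{i\in N(j)}D_i(p_{ij})\Bigr\},
\]
and let $\beta_j$ be this common value\;
Pass the shares to \textit{Race} and assign $j$ to the winner\;
}
\end{algorithm}

The deficits are expectations over all mode coins, past and present.
With a fixed rule for choosing among solutions, the shares are thus
deterministic functions of the input seen so far, as
Section~\ref{sec:race} requires.

\begin{lemma}\label{lem:exist}
The required shares exist in every round.
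\end{lemma}
\begin{proof}
Let $S=\{\mathbf p\in\mathbb R_{\ge0}^{N(j)}:\sum_ip_i\le1\}$ and
$\mathbf D(\mathbf p)=(D_i(p_i))_i$. The map that sends $\mathbf p$ to
the Euclidean projection of $\mathbf p+\mathbf D(\mathbf p)$ onto $S$
is continuous. By Brouwer's theorem it has a fixed point $\mathbf p$.
There we have
$\langle\mathbf D(\mathbf p),\mathbf p'-\mathbf p\rangle\le0$ for all
$\mathbf p'\in S$. So $\langle\mathbf D(\mathbf p),\mathbf p\rangle$ is
the maximum of $\langle\mathbf D(\mathbf p),\cdot\rangle$ over $S$,
which is $\max\{0,\max_iD_i(p_i)\}$.
\end{proof}

\subsection{Validity of the accounts}

\begin{lemma}\label{lem:valid}
At all times, $\E[m_i]\ge P_i$ for every $i\in L$.
\end{lemma}
\begin{proof}
Fix a level, let $J$ be the set of high rounds of $i$ so far, and
condition on all mode coins. By~\eqref{eq:levels}, it is enough to show
that $i$ wins no round of $J$ with probability at most $f$.

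List the paired rounds of $i$ in order. A \emph{run} is a maximal block
of consecutive high rounds in this list. It is \emph{closed} if a low
paired round follows it, and \emph{open} otherwise. At most one run is
open. Let
\[
Y=\prod_{j\in J\text{ solo}}(1-\gamma)y_{ij}
\prod_{j\in J\text{ paired}}y_{ij}.
\]
By the update table, $f$ is $Y$ times a factor $(1-\gamma)^{(r-2)^+}$
for each closed run of length $r$, and times $(1-\gamma)^{r-1}$ if
there is an open run of length $r$.

Now condition on the parities as well. Lemmas~\ref{lem:fresh},
\ref{lem:pair} and~\ref{lem:const}(b) bound the probability of losing
all of $J$ by $Y(1-2\gamma)^{n}$, where $n$ is the number of partner
pairs inside $J$. Each such pair lies in one run. A run of length $r$
contains $\lfloor(r-1)/2\rfloor$ partner pairs for one value of $b_i$
and $\lceil(r-1)/2\rceil$ for the other.

We compare the factors run by run, using $1-2\gamma\le(1-\gamma)^2$.
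For \emph{either} parity, a closed run contributes at most
\[
(1-2\gamma)^{\lfloor(r-1)/2\rfloor}\le(1-\gamma)^{(r-2)^+}.
\]
After these bounds are applied, only the factor of the open run depends
on $b_i$. Its average over $b_i$ is $(1-2\gamma)^{(r-1)/2}$ for odd
$r$, and $(1-2\gamma)^{(r-2)/2}(1-\gamma)$ for even $r$. Both are at
most $(1-\gamma)^{r-1}$. The resulting bound is $f$.
\end{proof}

\subsection{Primal-dual analysis}

We begin with two invariants. They show that a level with $k\ge1$ has
already built up a sizable dual value.

\begin{lemma}\label{lem:inv}
Every account satisfies $a\ge\Gamma-H$, and $a$ never decreases.
Moreover, $f\le1$ if $k=0$, $f\le\bar y$ if $k=1$, and
$f\le(1-\gamma)\bar y^2$ if $k\ge2$.
\end{lemma}
\begin{proof}
Initially $a=0=\Gamma-H$. Each update has $a'-a\ge\max\{0,H-H'\}$,
which proves the first claim. The bounds on $f$ follow by induction.
Case~1 multiplies $f$ by at most $1$, by~\eqref{eq:y}. In cases~2
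and~3 we have $y\le\bar y$, by Lemma~\ref{lem:const}(c). Cases~4 and~5
leave $f$ unchanged, and case~6 gives $f'\le\bar y^2\le1$.
\end{proof}

The next lemma is the main step. In a high round the level makes a
payment toward $\beta_j$. In a low round it may lose value, but no more
than $p$ times its own dual value.

\begin{lemma}\label{lem:local}
Every update with share $p$ satisfies
\[
(f-f')-(a'-a)\ \ge\
\begin{cases}
p\,(\Gamma-a')&\text{in a high round},\\
-p\,a'&\text{in a low round}.
\end{cases}
\]
\end{lemma}
\begin{proof}
Consider a high round. We have $H'\le H$: in cases~1 and~3 because
$g'=g$ and $f'\le f$, and in case~2 because $yG\le\bar yG\le\Gamma$.
Hence $a'-a=H-H'$. Since $\Gamma-a'\le H'$, it suffices to prove
$(f-f')-(H-H')\ge pH'$, that is,
\begin{equation}\label{eq:goal}
f\,(1-g)\ \ge\ f'\,\bigl(1-(1-p)g'\bigr).
\end{equation}
In case~2 we have $g=\Gamma$ and $g'=G$, and in case~3 we have
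$g=g'=G$. In both, \eqref{eq:goal} is an equality by~\eqref{eq:y}. In
case~1 we have $g'=g\le G$, and
\[
\frac{f'}{f}=\frac{1-G}{1-G+pG}\le\frac{1-g}{1-g+pg},
\]
which is~\eqref{eq:goal}.

Now consider a low round. In case~4 the left side is $0$ and $a'\ge0$.
In cases~5 and~6 the round is paired, so $p\ge p_0$.

In case~5 we have $f'=f\le\bar y$ and $a'-a=f(G-\Gamma)$. Also
$a'\ge\Gamma-H'=\Gamma(1-f)$. By Lemma~\ref{lem:const}(d),
\[
a'-a\le\bar y(G-\Gamma)\le p_0\Gamma(1-\bar y)\le p\,a'.
\]

In case~6 we have $H'=f\Gamma/(1-\gamma)\ge fG=H$ by
Lemma~\ref{lem:const}(c), so $a'=a\ge\Gamma-fG$. Using
$f\le(1-\gamma)\bar y^2$ and Lemma~\ref{lem:const}(e),
\[
f'-f=\frac{\gamma f}{1-\gamma}\le\gamma\bar y^2
\le p_0\bigl(\Gamma-(1-\gamma)\bar y^2G\bigr)\le p\,a'. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:round}
The increments in round $j$ satisfy
$\sum_i\Delta P_i\ge\sum_i\Delta\alpha_i+\beta_j$.
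\end{lemma}
\begin{proof}
Only the accounts of vertices in $N(j)$ change. For $i\in N(j)$, the
round is high exactly at the levels $v\le w_{ij}$. Integrating
Lemma~\ref{lem:local} over $v$ and taking expectations gives
\[
\Delta P_i-\Delta\alpha_i
\ge p_{ij}\bigl(\Gamma w_{ij}-\alpha_i[p_{ij}]\bigr)
=p_{ij}D_i(p_{ij}).
\]
The right sides sum to $\beta_j$.
\end{proof}

\begin{theorem}\label{thm:main}
For edge-weighted online bipartite matching with free disposal,
ShareAndRace is $17/25$-competitive when all online degrees are at most
two, and $11/18$-competitive when all online degrees are at most three.
\end{theorem}
\begin{proof}
Right after round $j$ we have
$\beta_j\ge D_i(p_{ij})=\Gamma w_{ij}-\alpha_i$ for every $i\in N(j)$.
This remains true later, because $\alpha_i$ never decreases. All dual
variables are nonnegative. Lemmas~\ref{lem:valid}, \ref{lem:round}
and~\ref{lem:dual} now give
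\[
\E[\ALG]\ \ge\ \sum_iP_i\ \ge\ \sum_i\alpha_i+\sum_j\beta_j
\ \ge\ \Gamma\cdot\OPT. \qedhere
\]
\end{proof}

\subsection{Running time}

The exact fixed point can be avoided at a loss of $\varepsilon$ in the
ratio, in a model with real arithmetic. Number the rounds
$j=1,2,\dots$. In round $j$, the weights seen at $i$ cut the levels
into at most $j$ bounded intervals, and the account is the same
throughout each. Given $p$, the type of the round and $\min\{k,2\}$,
both $f'$ and $a'-a$ are fixed multiples of $f$. So it is enough to
store, for each interval, $\E[a]$ and the expectations of $f$ on the
events $k=0$, $k=1$ and $k\ge2$. Each value $D_i(p)$ then takes $O(j)$
operations.

The functions $y$ and $\theta$ are Lipschitz and every weight is at
most $\OPT$, so $D_i$ is $O(\OPT)$-Lipschitz. Search a grid of mesh
$\Theta(\varepsilon/j^2)$ in the simplex $S$ for the point that
minimizes $\beta_j-\sum_ip_{ij}D_i(p_{ij})$, where
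$\beta_j=\max\{0,\max_iD_i(p_{ij})\}$. By Lemma~\ref{lem:exist}, a fine
enough mesh makes this gap at most $\varepsilon\,\OPT/(2j^2)$. The dual
solution stays feasible, and the gaps sum to less than
$\varepsilon\,\OPT$. Since $d\le3$, the grid has polynomial size.

\section{Discussion and Future Research}\label{sec:end}

We leave three questions open.
\begin{itemize}
\item \textbf{Two choices.} The optimal ratio lies between $0.68$ and
the unweighted value $0.7177\ldots$. Do arbitrary edge weights cost
anything at degree two?
\item \textbf{Three choices.} Our ratio $11/18$ is below $1-1/e$. Our
clocks ignore who actually won earlier rounds. Can a selection rule
that uses this information reach $1-1/e$?
\item \textbf{Unbounded degree.} The benefit of pairing two rounds
vanishes as their masses tend to zero, so our method gives nothing for
general graphs. The gap between $0.6$ and $1-1/e$ remains.
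\end{itemize}

\end{document}
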